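# Averaged circuit eigenvalue sampling to relative precision for arbitrarily correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that averaged circuit eigenvalue sampling (ACES) can learn the noise of an entire Clifford gate set to relative precision without an ansatz for its spatial correlations. Consider an $n$-qubit lattice with error rate at most $r$ per qubit per layer, and let $J=\lceil\log_2\min(n,1/r)\rceil$. Then $O(J^3\epsilon^{-2}\log n)$ shots determine every bounded-weight Pauli eigenvalue of every layer to accuracy $\epsilon r$, all in one gauge. Preparations, measurements and single-qubit gates may all be noisy. If the errors have bounded weight but unknown supports, $O(\epsilon^{-2}\log n)$ shots suffice on any bounded-degree device, and the estimate extends to Paulis of every weight. If they also have bounded range, a constant number of circuits suffices. We prove that this last shot count is optimal for nonadaptive designs of any depth. The designs and estimates are computable in polynomial time.

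---

Decoders and error mitigation need accurate Pauli error rates. These rates are small, so a useful estimate must be accurate to a fraction of the error rate $r$ itself. Randomized benchmarking, cycle benchmarking and gate set tomography achieve this by repeating a short sequence until its errors become large [1–4].

Flammia's ACES [5] estimates all the Pauli channels of a device together, by solving a linear system that relates circuit eigenvalues to gate eigenvalues. Its scalability was shown numerically, for uncorrelated noise and perfect state preparation. Sample complexity bounds, well-conditioned designs and unknown correlations were left for later work. Hockings, Doherty and Harper [6] analyzed the covariance of the estimator and optimized designs for circuit-level noise, finding empirically that performance is asymptotically independent of device size.

With unknown state preparation and measurement (SPAM) errors, noise is learnable only up to a gauge. The learnable gate parameters are the cycles of a graph with exponentially many vertices [7], a description recently extended to general channels [8]. Repeating several layers together gives access to cycles that a single layer misses [9].

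The closest work is by Chen, Zhang, Jiang and Flammia [10]. They learn any efficient linear ansatz to additive precision and show that each cycle can be amplified. Relative precision for a whole model requires a basis of cycles. They construct one efficiently for crosstalk-free two-qubit gates and treat specific $CZ$ examples, but expect the general problem to be hard, and they leave the optimal sample complexity open. A shot count of order $\epsilon^{-2}\log n$ is known for a different task, learning the diagonal coefficients of a local Lindbladian with known support pattern and trusted single-qubit control [11].

In this paper we give designs that control all bounded-weight cycles at once, including those never measured. For errors of bounded weight, we prove that cycles of constant length suffice, with a stability constant independent of $n$. This solves the basis problem of Ref. [10] for the gate sets defined below, with optimal sample complexity. For arbitrary correlations, we measure cycles on each dyadic length scale and need no ansatz. To our knowledge, neither guarantee was known.

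***Layers and averaged noise.*** Paulis on $n\ge2$ qubits have labels $a\in\mathbb F_2^{2n}$, with weight $|a|$ and symplectic form $\langle a,c\rangle$. The label $Z_A$ is $Z$ on the set $A$ and the identity elsewhere. Cliffords are taken modulo Paulis and phases, so they act symplectically on labels. We suppress the efficiently computable signs.

The device has layer *types* $0,1,\dots,L$. Each type partitions the qubits into *blocks* of at most $q$ qubits, and each block has a nonempty menu of Clifford gates. A *layer* $U$ consists of a type and one gate from each of its menus.

Type 0 has single-qubit blocks, with all six Cliffords on each menu. In the other types, every block has a menu gate that, together with single-qubit gates, generates the Clifford group of the block. The gates $CX$, $CZ$ and iSWAP all qualify. This covers both fixed entangling layers and individually switchable gates.

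Two qubits are adjacent if they share a block. We assume that this bounded-degree *coupling graph* is connected, and we measure distances in it. It has *doubling constant* $D$ if every ball is covered by $D$ balls of half the radius. Chains, square grids and heavy-hexagon grids have $D=O(1)$.

As in Ref. [5], we assume that Pauli randomization [12] reduces the noise to time-independent Pauli channels. Layer $U$ sends $P_a$ to $e^{-x(U,a)}P_{Ua}$. Preparation and measurement in product Pauli bases attenuate $P_a$ by $e^{-s(a)}$ and $e^{-m(a)}$. All exponents vanish at $a=0$. We assume the following, with $r\le1/2$ known.

- **(N1)** $0\le x(U,a)\le r|a|$ and $0\le s(a),m(a)\le\sigma|a|$.
- **(N2)** $x(U,a)$ depends on $U$ only through its type and its gates on blocks within distance $\rho$ of $\operatorname{supp}a$.

We use (N1) only for weights below a constant. There it holds with $r=4p$ whenever each qubit errs with small probability at most $p$, however the errors are correlated. Condition (N2) allows noise to depend on nearby gates and does not limit the range of correlations. It holds automatically for fixed entangling layers with ideal single-qubit gates, the setting of Refs. [7,10].

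A real function of labels has *degree* $k$ if it is a sum of functions that each depend on at most $k$ qubits. It has *range* $\rho$ if these sets of qubits can be chosen with diameter at most $\rho$. A model has degree $k$, or range $\rho$, if $s$, $m$ and every $x(U,\cdot)$ do. Examples are the model simulated in Ref. [5], sparse Pauli–Lindblad models [13], and quasi-local models with bounded factors [10].

Writing $a_S$ for the restriction of $a$ to $S$, we will use the Fourier and Möbius expansions
$$
f(a)=\sum_c\tilde f(c)(-1)^{\langle a,c\rangle}=\sum_{S\subseteq\operatorname{supp}a}f[a_S],\qquad
f[c]=\sum_{S\subseteq\operatorname{supp}c}(-1)^{|c|-|S|}f(c_S). \tag{1}
$$
If $f$ depends only on some set of qubits, then $\tilde f(c)$ and $f[c]$ vanish unless $c$ is supported in that set. So degree $k$ is equivalent to the vanishing of either family of coefficients for $|c|>k$. Range $\rho$ is equivalent to their vanishing on supports of diameter above $\rho$.

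***Trajectories and gauge.*** A *trajectory* $\gamma$ of length $T$ is a label $a_0\ne0$ and layers $U_1,\dots,U_T$, with $a_t=U_ta_{t-1}$. Its weight is $\max_t|a_t|$, and it is *closed* if $a_T=a_0$. Its circuit eigenvalue is $e^{-b(\gamma)}$, where
$$
b(\gamma)=s(a_0)+x(\gamma)+m(a_T),\qquad x(\gamma)=\sum_{t=1}^T x(U_t,a_{t-1}). \tag{2}
$$

A *setting* is a circuit together with product bases for input and output. A *shot* uses random input signs and a fresh Pauli randomization, and measures every qubit. For each trajectory compatible with the two bases, multiplying the input signs on $a_0$ by the outcomes on $a_T$ gives a $\pm1$ variable with mean $e^{-b(\gamma)}$ [5].

For any function $\phi$ with $\phi(0)=0$, Eq. (2) is invariant under the gauge transformation
$$
s\to s+\phi,\qquad x(U,a)\to x(U,a)+\phi(Ua)-\phi(a),\qquad m\to m-\phi .
$$
Given an estimate, write $y=\hat x-x$, $y_s=\hat s-s$ and $y_m=\hat m-m$, and define $y(\gamma)$ as in Eq. (2). Our goal is that for a single $\phi$ and all layers $U$,
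$$
\begin{gathered}
|\Delta(U,a)|\le\epsilon r\,h(a),\qquad \Delta(U,a):=y(U,a)-\phi(Ua)+\phi(a),\\
|y_s(a)-\phi(a)|\le\epsilon h(a),\qquad |y_m(a)+\phi(a)|\le\epsilon h(a),
\end{gathered}\tag{3}
$$
where $h$ specifies the dependence on weight.

***Accuracy and cost.*** Let $0<\epsilon,\delta\le1/2$. Implicit constants depend on $L,q,\rho,\sigma$ and on the parameters fixed in each statement, but never on $n,r,\epsilon,\delta$. The designs are nonadaptive and have depth $O(1/r)$. The expected classical running time is polynomial in $n$, $1/r$ and the number of shots.

**Theorem 1 (arbitrary correlations).** *Fix $w$ and the doubling constant $D$, and let $J=\lceil\log_2\min(n,1/r)\rceil$. Under (N1) and (N2), $O(J\log n)$ settings and*
$$
O\!\left(J^3\epsilon^{-2}\log(n/\delta)\right)
$$
*shots give an estimate that, with probability at least $1-\delta$, satisfies Eq. (3) with $h=1$ for all $|a|\le w$.*

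**Theorem 2 (errors of bounded weight).** *Fix $k$, and suppose that the model obeys (N1) and (N2) and has degree $k$. No doubling assumption is needed. Then $O(\log n)$ settings and*
$$
O\!\left(\epsilon^{-2}\log(n/\delta)\right)
$$
*shots give an estimate that, with probability at least $1-\delta$, satisfies Eq. (3) for all $a$, with $h(a)=|a|^{q^2k}$. If the model also has range $\rho$, the same holds with $O(1)$ settings and $h(a)=|a|$.*

Equation (3) has consequences that do not mention the gauge. Under Theorem 1, summing it along any trajectory of weight at most $w$ gives $|\hat b-b|\le\epsilon(2+rT)$. For a closed one it gives $|\hat x(\gamma)-x(\gamma)|\le\epsilon rT$. For finite-range noise, Theorem 2 predicts every Clifford circuit eigenvalue. The error in its exponent is at most $\epsilon r$ times the spacetime volume of the trajectory, plus $\epsilon(|a_0|+|a_T|)$.

**Theorem 3 (optimality).** *Let $\epsilon\le1/12$ and $\delta\le1/4$. Suppose a protocol achieves Eq. (3) with $h=1$ on weight-one labels, with probability at least $1-\delta$, for all independent single-qubit depolarizing noise obeying (N1). Then, even with perfect SPAM:*

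*(a) Its worst-case total number of layers is $\Omega(r^{-1}\epsilon^{-2}\log(n/\delta))$, even if it is adaptive.*

*(b) If it is a nonadaptive list of settings, of any depth, it uses $\Omega(\epsilon^{-2}\log(n/\delta))$ shots.*

Thus Theorem 2 is optimal in both shots and total layers, and Theorem 1 is optimal to within a factor $O(J^3)$. Designs of bounded depth need $\Omega(1/r)$ times as many shots as Theorem 2.

***Steering Paulis with native gates.*** Let $g=|\mathrm{Sp}(2q,2)|$, so that $U^g=1$ for every layer. A *step* of type $f\geq1$ consists of $g^2$ layers of type $f$, with a type-0 layer before, between and after them.

**Lemma 1.** *A step can implement any Clifford on each block of its type, independently for different blocks.*

*Proof.* On one block, let $\mathsf S$ be the group of single-qubit gates, $E$ the generating gate, and $\Gamma=\mathsf SE\mathsf S$. Since $E^g=1$, the sets $\Gamma^{ig}$ contain $\mathsf S$ and increase with $i\ge1$. They stabilize by $i=g$ at a subgroup $\mathsf H$. Because $E^{-1}\in\Gamma^{g-1}$, we have $E\mathsf HE^{-1}\subseteq\mathsf H$. So $\mathsf H$ is normal in the symplectic group of the block. It contains the phase gate, which is a transvection. Transvections are all conjugate and generate the symplectic group, so $\mathsf H$ is the whole group. ∎

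Fix one compilation for each block and each target Clifford, including the identity. During a step, a label stays inside the blocks that it touched initially. A *round* is one step of each type in turn. It can apply any two-qubit Clifford on any edge.

To probe long distances we use nested nets. Let $V_0$ be the set of all qubits, and let $V_j$ be a maximal subset of $V_{j-1}$ with pairwise distances at least $2^j$. Every qubit is within distance $2^{j+1}$ of $V_j$. Let $\pi_j$ be a nearest-point map to $V_j$. By doubling, a ball of radius $O(2^j)$ contains $O(1)$ points of $V_j$.

A *hop* of scale $j$ is an ordered pair $(v,u)$ of distinct points of $V_j$ at distance at most $8\cdot2^j$. It comes with a fixed shortest path, its *route*, and lasts exactly $16\cdot2^j$ rounds. We swap the content of $v$ along the route until it is next to $u$, apply the $CX$ that copies its $Z$ onto $u$, swap back, and idle for the remaining rounds.

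If $v\in A$, the hop acts on $Z_A$ by toggling the membership of $u$. Between steps, the label is supported on $A$ and the route, and its weight is at most the larger of its initial and final weights.

Suppose that nonempty sets $A,B\subseteq V_j$ have size at most $w$ and Hausdorff distance at most $8\cdot2^j$. Fix a *link* of scale $j$ from $Z_A$ to $Z_B$ as follows. First add each point of $B\setminus A$ by a hop from $A$. Then remove each point of $A\setminus B$ by a hop from $B$. This takes at most $2w$ hops, and the set never exceeds $2w$ points.

***Sampling the tests.*** We measure two kinds of trajectories.

- A *short test* is any trajectory of length at most $\ell$, possibly zero, and weight at most $W$. Here $\ell$ and $W$ are constants large enough for the proofs below.
- A *level-$j$ test*, for $0\le j\le J$, starts from $Z_A$ with $A\subseteq V_j$ and applies at most $8w$ hops of scale $j$ or $j+1$. Each hop has its source $v$ in the current set, which never exceeds $2w$ points.

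Theorem 1 uses both kinds, with $W\ge2qw$. Theorem 2 uses only short tests. We identify tests that differ only in gates that are irrelevant by (N2), which leaves $O(n^W)$ tests in each family.

Every test is measured as it stands. Every closed test is also measured after repeating it $\lceil1/(2^jr)\rceil$ times, where $j=0$ for short tests.

The estimate is any model on labels of weight at most $W$ that obeys (N1) and (N2) and reproduces every measured exponent to within $\eta/4$. Here $\eta\le1$ is chosen later. For Theorem 2 we also impose the assumed degree and range, and extend the model to all labels by Eq. (1). Finding such a model is a linear program of polynomial size. Any further linear constraint that the true model obeys may be added.

To track the errors, define
$$
z(\gamma)=y_s(a_0)+y(\gamma)-y_s(a_T).
$$
This is additive under concatenation and equals $y(\gamma)$ when $\gamma$ is closed.

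**Lemma 2.** *With $O(\log n)$ settings and $O(\eta^{-2}\log(n/\delta))$ shots per family, the following hold with probability at least $1-\delta$:*
$$
|y_s(a)+y_m(a)|\le\eta\ \text{ for }|a|\le W,\qquad |z(\gamma)|\le\eta\ \text{ for every test}, \tag{4}
$$
$$
|z(\gamma)|\le2^jr\eta\ \text{ for every closed level-}j\text{ test, and for every closed short test with }j=0. \tag{5}
$$

*Proof.* For each family we describe a random setting that realizes any one required measurement with probability at least a constant $p_0>0$. This is the covering idea of overlapping tomography [14], applied to trajectories.

For short tests, choose a length at most $\ell$, the types, all gates and all bases independently and uniformly. With probability $1/2$, repeat the circuit $\lceil1/r\rceil$ times. By (N2), a test constrains only $O(1)$ of these choices.

For level $j$, use the $Z$ basis throughout. Choose at random up to $8w$ time slots and a scale, $j$ or $j+1$, for each. In each slot, propose every hop of that scale independently with probability $1/2$. Execute a proposed hop if no other proposed route comes within distance $\rho+2$ of its route. Executed routes share no block, so they can run in parallel. With probability $1/2$, repeat the circuit $\lceil1/(2^jr)\rceil$ times.

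Consider one hop of a test, and let $F$ be the union of its route and the current set. Only $O(1)$ routes of that scale come within distance $\rho+2$ of $F$. With constant probability, the test's own hop is the only one of these that is proposed. The label then stays within distance 1 of $F$, and all gates within distance $\rho$ of it agree with those of the test. The slots are independent, so $p_0$ is constant.

Draw $M=O(\log n)$ settings for each family. By the Chernoff and union bounds, with probability at least $1/2$ every measurement in the family is realized by at least $p_0M/2$ of them. This can be checked classically, and we redraw if it fails. Divide the shots equally among the settings.

A level-$j$ test has length $O(2^j)$, and $2^Jr<2$. So every measured trajectory has length $O(1/r)$, and $b=O(1)$ by (N1). Hoeffding's inequality and a union bound now give all measured exponents to within $\eta/4$.

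On this event the true model is feasible, and $|\hat b-b|\le\eta/2$ on every measured trajectory. For length zero, this is the first bound in Eq. (4). Subtracting the length-zero trajectory at $a_T$ gives $|z|\le\eta$ on every measured trajectory. Applying this to a repeated test and dividing by the number of repetitions gives Eq. (5). ∎

***Arbitrary correlations.*** We prove Theorem 1 by replacing a trajectory with successively coarser copies, in the spirit of Dudley's chaining [15].

Let $\gamma$ have weight at most $w$ and length $T$, and put $A_t^j=\pi_j(\operatorname{supp}a_t)$. A layer preserves the set of its blocks that a label touches, so consecutive supports have Hausdorff distance at most 1. Therefore
$$
\begin{aligned}
d_H(A_t^j,A_{t'}^j)&\le5\cdot2^j &&\text{if }|t-t'|\le2^j,\\
d_H(A_t^j,A_{t'}^{j+1})&\le8\cdot2^j &&\text{if }|t-t'|\le2^{j+1}.
\end{aligned}
$$
These bounds ensure that all links used below exist. Let $\gamma_j$ join the sets $A_t^j$, at the multiples of $2^j$ below $T$ and at $T$, by links of scale $j$.

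First compare $\gamma$ with $\gamma_0$. Let $\nu_t$ be a type-0 layer taking $a_t$ to $Z_{A_t^0}$. There are two ways from $a_{t-1}$ to $Z_{A_t^0}$: apply $U_t$ and then $\nu_t$, or apply $\nu_{t-1}$ and then the link in $\gamma_0$. Close both by the same return path, a link to $Z_{A_{t-1}^0}$ followed by a type-0 layer.

The results are closed short tests, so by Eq. (5) the two ways differ in $z$ by at most $2r\eta$. On summing over $t$, the terms $z(\nu_t)$ cancel except at the two ends, where Eq. (4) bounds them. Hence
$$
|z(\gamma)-z(\gamma_0)|\le\eta(2rT+2). \tag{6}
$$

Next compare $\gamma_j$ with $\gamma_{j+1}$ for $j<J$. Let $\nu_t^j$ be the scale-$j$ link from $A_t^j$ to $A_t^{j+1}$, and let $t<t'$ be consecutive sampling times of $\gamma_{j+1}$. There are two ways from $A_t^j$ to $A_{t'}^{j+1}$. One follows at most two links of $\gamma_j$ and then $\nu_{t'}^j$. The other follows $\nu_t^j$ and then one link of $\gamma_{j+1}$.

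Close both by the scale-$j$ link from $A_{t'}^{j+1}$ to $A_t^j$. Each loop has at most four links, so it is a closed level-$j$ test. The two ways therefore differ in $z$ by at most $2^{j+1}r\eta$. There are $\lceil T/2^{j+1}\rceil$ intervals, and the terms $z(\nu_t^j)$ again cancel except at the ends. Since $2^jr<1$,
$$
|z(\gamma_j)-z(\gamma_{j+1})|\le\eta(rT+4). \tag{7}
$$

At the top scale there are two cases. If $2^J\ge1/r$, then $\gamma_J$ has at most $rT+1$ links, each of them a test, so $|z(\gamma_J)|\le\eta(rT+1)$. Otherwise $2^J\ge n$, so $V_J$ is a single point and $\gamma_J$ is empty.

Now $\hat b(\gamma)-b(\gamma)=z(\gamma)+y_s(a_T)+y_m(a_T)$. Combining Eqs. (4), (6) and (7) with the top scale gives
$$
|\hat b(\gamma)-b(\gamma)|\le4(J+1)\,\eta\,(1+rT). \tag{8}
$$

It remains to find one gauge that works for all labels. Run the construction with $qw$ in place of $w$, and with $4(J+1)\eta=\epsilon':=\epsilon/(2g)$. For $0<|a|\le qw$, define
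$$
\phi(a)=\sup_\gamma\,\bigl[y_s(a_0)+y(\gamma)-\epsilon'rT\bigr],
$$
where $\gamma$ runs over trajectories of weight at most $qw$ that end at $a$.

The length-zero trajectory and Eq. (8) give $y_s(a)\le\phi(a)\le\epsilon'-y_m(a)$. Since $|y_s+y_m|\le\epsilon'$, the two SPAM bounds in Eq. (3) follow. Appending a layer to $\gamma$ shows that $\Delta(U,a)\le\epsilon'r$ whenever $|a|,|Ua|\le qw$.

For the reverse inequality, let $|a|\le w$ and apply $U$ a total of $g$ times. This trajectory is closed and has weight at most $qw$. Applying Eq. (8) to arbitrarily many repetitions of it shows that its $g$ values of $\Delta$ sum to at least $-\epsilon'rg$. Each is at most $\epsilon'r$, so $\Delta(U,a)\ge-2g\epsilon'r=-\epsilon r$.

There are $J+2$ families and $\eta=\Theta(\epsilon/J)$, so Lemma 2 gives the stated cost. This proves Theorem 1. ∎

***Errors of bounded weight.*** For Theorem 2 we construct the gauge on small regions and then glue the pieces together. They fit because an invariant function of low degree must be constant.

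Put $K=qk$. If $n\le K$, Theorem 1 with $w=n$ already gives the result, so assume $n>K$. For each qubit $v$, fix a connected set $Q_v\ni v$ of $K+1$ qubits. A *patch* is a set $R(S)=\bigcup_{v\in S}Q_v$ with $1\le|S|\le q^2K$. It has bounded size, and each of its connected components has more than $K$ qubits.

A *move* in a patch $R$ is a step, of a type fixed for each edge, that applies a two-qubit Clifford $G$ to one edge of $R$ and the identity elsewhere. Let $y(G,a)$ be the sum of $y$ along this step, starting from $a$. Every intermediate label is the image of $a$ under a product of Cliffords on the blocks of one type. Hence $y(G,\cdot)$ has degree $K$.

For a label $c$ supported in $R$, let $c^*$ be $Z$ on every component of $R$ that $c$ touches. We can take $c$ to $c^*$ in $O(1)$ moves that never lower the weight, by rotating each factor to $Z$ and spreading it with $CX$ gates. The orbits under moves are therefore indexed by $c^*$. Also $|c^*|>K$ unless $c=0$.

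Below, $\approx$ denotes equality up to $O(r\eta)$. Fourier expansions on $R$ run over the boundedly many labels supported in $R$.

**Lemma 3.** *Let $R$ be a patch.*

*(i) Suppose $f$ has degree $K$ on $R$, $f(0)=0$, and $|f(Ga)-f(a)|\le\beta$ for all moves and labels in $R$. Then $|f|=O(\beta)$.*

*(ii) There is a function $\phi_R$ of degree $K$ on $R$, with $\phi_R(0)=0$, such that for all moves and labels in $R$,*
$$
y(G,a)\approx\phi_R(Ga)-\phi_R(a). \tag{9}
$$

*Proof.* Since $G$ is symplectic, the Fourier coefficient of $f\circ G$ at $c$ is $\tilde f(Gc)$.

In (i), this gives $|\tilde f(Gc)-\tilde f(c)|\le\beta$. For $c\ne0$ we have $\tilde f(c^*)=0$, so $\tilde f(c)=O(\beta)$. The condition $f(0)=0$ then bounds the constant coefficient.

For (ii), fix a path of $O(1)$ moves from $a^*$ to each $a$, and let $\psi(a)$ be the sum of $y$ along it. Compare the path to $a$ followed by $G$ with the path to $Ga$. Closing both by a common return path gives two closed short tests. By Eq. (5),
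$$
y(G,a)\approx\psi(Ga)-\psi(a).
$$
The left side has no Fourier coefficient of weight above $K$. So $\tilde\psi(Gc)\approx\tilde\psi(c)$ whenever $|c|>K$. Following the moves from $c$ to $c^*$, which never lower the weight, gives $\tilde\psi(c)\approx\tilde\psi(c^*)$ for these $c$.

Subtract from $\psi$ the function with Fourier coefficients $c\mapsto\tilde\psi(c^*)$. These coefficients are constant on orbits, so this function is invariant under moves. The remaining coefficients of weight above $K$ are $\approx0$. Delete them and adjust the constant term to obtain $\phi_R$. ∎

If $R\subseteq R'$ are patches, then $\phi_R$ and the restriction of $\phi_{R'}$ both satisfy Eq. (9) on $R$. By part (i), they agree up to $O(r\eta)$. Define a global function $\phi$ of degree $K$ by its Möbius coefficients,
$$
\phi[c]=\phi_{R(\operatorname{supp}c)}[c]\quad\text{for }1\le|c|\le K,
$$
with all others zero. By Eq. (1), $\phi(a)\approx\phi_{R(S)}(a)$ for every patch $R(S)$ and every $a$ supported in $S$.

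Now let $U$ be any layer and $0<|a|\le qK$. Put $S=\operatorname{supp}a\cup\operatorname{supp}Ua$, so that $|S|\le q^2K$. The labels $a$ and $Ua$ touch the same blocks of $U$, and hence the same components of $R(S)$. So $O(1)$ moves lead from $Ua$ back to $a$. Together with $U$ they form a closed short test, and Eqs. (5) and (9) give $\Delta(U,a)\approx0$.

The function $\Delta(U,\cdot)$ has degree $qK$, so all its Möbius coefficients are $\approx0$. For arbitrary $a$, its expansion has at most $|a|^{qK}$ nonzero terms. Therefore
$$
|\Delta(U,a)|=O(r\eta)\,|a|^{qK}. \tag{10}
$$

For SPAM, put $f=\phi_R-y_s$ on a patch. By Eq. (9), $f(Ga)-f(a)$ is approximately the value of $z$ on the move $G$, which is at most $\eta$ in magnitude by Eq. (4). Part (i) gives $f=O(\eta)$.

Thus $y_s-\phi$ is $O(\eta)$ on labels of weight at most $K$, and by Eq. (4) so is $y_m+\phi$. Both functions have degree $K$, so both are $O(\eta)|a|^K$ in general. Taking $\eta$ to be a small constant times $\epsilon$ proves the first part of Theorem 2. ∎

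Equation (10) used only closed short tests. At $\eta=0$ it says that they determine the gate noise up to gauge. Gaussian elimination on these polynomially many tests therefore yields a basis of amplifiable cycles in polynomial time.

***Errors of bounded range.*** Suppose now that the model, and hence the estimate, has range $\rho$. Exponents then add over labels whose supports are more than $\rho$ apart.

Split the initial support of a short test into clusters by joining points at distance at most $2\ell+\rho$. The clusters evolve more than $\rho$ apart, so $b$ and $z$ are sums over at most $W$ single-cluster tests. If the original test is closed, each cluster returns to itself. It is thus enough to measure single-cluster tests, at the cost of a factor $W$ in Eqs. (4) and (5).

Each such test prescribes gates and bases only in a ball of bounded radius, and each qubit lies in $O(1)$ of these balls. Group the measurements by their sequence of layer types and by whether they are repeated. Greedy coloring of the overlaps then packs them into $O(1)$ settings. Coloring is used similarly to select measurement bases in Ref. [16].

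To obtain $h(a)=|a|$, put $d_0=2K+\rho+3$. Let $c$ have weight at most $K$ and diameter above $Kd_0$. Then $c=c'+c''$ for nonzero labels whose supports are more than $d_0$ apart. Their patches $R'$ and $R''$ are more than $\rho+3$ apart.

For a move $G$ in $R'$ and labels $a'$ in $R'$ and $a''$ in $R''$,
$$
y(G,a'+a'')=y(G,a')+y(G,a'').
$$
The last term is $\approx0$ by Eq. (5), because $G$ fixes $a''$. The same holds with the patches exchanged. So $\phi_{R'}(a')+\phi_{R''}(a'')$ satisfies Eq. (9) on $R'\cup R''$, and by Lemma 3(i) it is $\approx\phi_{R'\cup R''}$. Its Möbius coefficient at $c$ vanishes, so $\phi[c]\approx0$.

Set all these coefficients of $\phi$ to zero. This changes $\phi$ by $O(r\eta)$ on labels of bounded weight, so the estimates on those labels survive. Now $\Delta(U,\cdot)$, $y_s-\phi$ and $y_m+\phi$ have bounded range, and their Möbius expansions at $a$ have $O(|a|)$ nonzero terms. This completes the proof of Theorem 2. ∎

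***Lower bounds.*** To prove Theorem 3, consider $n+1$ models with perfect SPAM. In model 0, each qubit is completely depolarized before each layer, independently, with probability $p=r/4$. In model $i$, this probability is raised to $p'=p+3\epsilon r\le r/2$ on qubit $i$ only. All these models obey (N1) and (N2).

For the idle type-0 layer $I$, the exponent $x(I,Z_{\{i\}})$ is gauge invariant. It differs by at least $3\epsilon r$ between models $0$ and $i$. An estimate satisfying Eq. (3) therefore identifies the model.

Let $\mathbb P_i$ be the law of the data in model $i$. Under $\mathbb P_0$, more than half of the indices $i\ge1$ are declared with probability at most $2\delta/n$. Under $\mathbb P_i$, index $i$ is declared with probability at least $3/4$. For each such index, data processing gives
$$
\mathrm{KL}(\mathbb P_i\|\mathbb P_0)\ge\tfrac34\log\tfrac n{2\delta}-\log2\ge\tfrac14\log\tfrac n{2\delta}.
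$$
Summing over these indices,
$$
\sum_i\mathrm{KL}(\mathbb P_i\|\mathbb P_0)\ge\frac n8\log\frac n{2\delta}. \tag{11}
$$

Attach to each qubit and layer a flag that is raised when depolarization occurs. One flag on qubit $i$ carries relative entropy at most
$$
\frac{(p'-p)^2}{p(1-p)}\le48\epsilon^2r .
$$
The data are obtained from the flags of qubit $i$ by a process that is the same in models $0$ and $i$. A protocol using at most $Q$ layers thus has $\mathrm{KL}(\mathbb P_i\|\mathbb P_0)\le48\epsilon^2rQ$. Together with Eq. (11), this proves (a).

For (b), we show that only a few flags matter in a deep circuit. Fix one shot, including its input signs and Pauli randomization. The products of the measured Paulis form a group of order $2^n$. Given the flags, an element keeps its ideal expectation if its back-propagated label is the identity at every raised flag. Otherwise its expectation is zero. The survivors form a subgroup, which determines the outcome distribution.

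Scan the flags in a fixed order. Inspect a flag only if some current survivor is not the identity there. The inspected flags determine the final subgroup. Each raised one strictly shrinks the subgroup, so at most $n$ of them are raised. The expected number of inspections in model 0 is therefore at most $n/p$.

Raising more flags can only shrink the subgroup at each stage. So the expected number of inspections on qubit $i$ is no larger in model $i$ than in model 0. For $N$ nonadaptive shots, the chain rule now gives
$$
\sum_i\mathrm{KL}(\mathbb P_i\|\mathbb P_0)\le48\epsilon^2r\,\frac{Nn}{p}=192\,\epsilon^2Nn .
$$
Comparison with Eq. (11) proves (b). ∎

***Discussion.*** Reference [5] asked for designs whose inverse is well controlled. Equations (8) and (10) supply such control in the maximum norm, modulo gauge and at the scale of the error rate. For errors of bounded weight, the protocol itself is simple: draw $O(\log n)$ short random circuits, run each once and about $1/r$ times over, and solve a linear program.

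The results are asymptotic. We have not optimized the constants, which grow rapidly with $q$, $k$ and $w$, and we do not claim to improve on numerically optimized designs at present device sizes. Precision is relative to the bound $r$, so a rate far below $r$ is not resolved multiplicatively. We also retain the assumption that Pauli randomization produces stationary Pauli noise.

Three questions remain open: whether arbitrary correlations really cost a factor growing with $J$, whether Theorem 1 holds without the doubling condition, and whether the same guarantees extend to non-Clifford layers.
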